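\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{dummy}{Dummy}[subsection]
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nil}{(\mathrm{nil})}
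\newcommand{\loc}{(\mathrm{loc})}
\newcommand{\Crisfp}{{\mathrm{Cris}_{\mathrm{fp}}}}
\newcommand{\dashmod}{\text{-}\mathrm{mod}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\tc}{\widetilde{c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\inv}{inv}

\title{Short proofs of the syntactic presentations\\
for glued and crystalline toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Hutzler determined geometric theories classified by
a topos glued from open subtoposes
and by the big crystalline topos of a scheme.
We give short proofs of these results,
for the same theories and under the same hypotheses.

The gluing theorem follows from a criterion for universality
in which the only thing to check on overlaps
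is that homomorphisms of models extend uniquely.

For an affine scheme,
we exhibit the crystalline topos as a subtopos of a slice
of the classifying topos of divided power algebras
and read off its universal property.
Compact models and rigid topologies are not needed.
The non-affine case is a second application of the criterion.

\tableofcontents

\section{Introduction}

One way to understand a Grothendieck topos
is to say what the geometric morphisms into it are.
If they are the models of a geometric theory,
the topos \emph{classifies} the theory,
and the theory with its universal model
is a \emph{syntactic presentation} of the topos.
The classical example is Hakim's theorem \cite{hakim}
that the big Zariski topos of $\Spec \ZZ$ classifies local rings.
Its textbook proof \cite[VIII.5, VIII.6]{mm} has two steps:
a certain presheaf topos classifies rings,
and a morphism into it factors through the Zariski subtopos
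exactly when the corresponding ring is local.

Wraith \cite[p.~743]{wraith} expected
a description of this kind for crystalline toposes.
Hutzler found one, first for the infinitesimal topos \cite{master}
and then for the crystalline topos itself \cite{hutzler}.
The latter work has two main results,
a presentation for toposes glued from open subtoposes
and a presentation for the big crystalline topos.
We know of no proofs other than the ones given there.
Our aim is to prove both results
in not much more space than Hakim's theorem takes,
using only the textbook facts listed in Section~\ref{sec-background}
and the basic constructions of divided power rings.

Gluing is the subject of Section~\ref{sec-gluing}.
The proof in \cite{hutzler} shows that the data on overlaps
form an equivalence extension,
by a well-founded induction over systems of theory extensions.
We only show that a forgetful functor is fully faithful,
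since the given model makes it essentially surjective.
This can be checked one sort and one relation at a time,
with no induction (see Theorem~\ref{thm-gluing}).

The crystalline topos is treated in Section~\ref{sec-crystalline}.
In the affine case,
the proof in \cite{hutzler} shows that the theory
without its locality axiom is of presheaf type,
determines its compact models,
and matches them with the affine objects of the site.
This rests on a chapter about presheaf type,
on Caramello's characterization of rigid topologies
\cite[Theorem 8.2.6]{caramello},
and on a proof that finite divided power presentation is a local property.
We bypass all three.
We insert one slice between the two steps of Hakim's theorem,
and we impose nilpotence and locality together in the last step
(see Theorem~\ref{thm-affine}).
The non-affine case then comes down to three explicit formulas,
and it needs neither the general gluing theorem nor diagonal extensions
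(see Theorem~\ref{thm-global}).

The theories and the statements are Hutzler's,
and so are several ideas that we keep:
testing universality on an open cover \cite[Corollary 3.5.3]{hutzler},
letting a given model replace an existence check
\cite[Remark 2.3.6]{hutzler},
adding constants by slicing \cite[Proposition 4.4.5]{hutzler},
the covers that force nilpotence \cite[Proposition 5.7.3]{hutzler},
and the formulas on overlaps \cite[Theorem 3.7.6]{hutzler}.
Regarding a scheme as a sheaf on the big crystalline site of its base
is classical, compare \cite[\S 1.1]{bbm}.
No result of \cite{hutzler} is used in our proofs.

\section{Background on classifying toposes}
\label{sec-background}

\subsection{Theories and models}

All toposes are Grothendieck toposes
and all theories are geometric, as in \cite[D1]{elephant}.
We write $\TT\dashmod(\F)$ for the category of models of $\TT$ in $\F$
and $\sem{\phi}_N$ for the interpretation of a formula in a model $N$.
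Geometric formulas are preserved by homomorphisms,
and their interpretation commutes with inverse images.
A model $M$ in $\E$ is \emph{universal} if
\[ \Geom(\F, \E) \to \TT\dashmod(\F), \qquad q \mapsto q^*M \]
is an equivalence for every topos $\F$.
If $\TT'$ uses part of the signature of $\TT$,
forgetting the rest gives the \emph{$\TT'$-part} of a model.
Adding a closed formula $\phi$ as an axiom gives the theory $\TT + \phi$.

An object of $\E$ \emph{lies over} a subterminal object $U$
if it has a map to $U$.
These objects form the open subtopos $\E/U$,
and restriction to it is $Y|_U = Y \times U$.

In a functor category $[\cD, \Set]$,
geometric formulas are interpreted objectwise.
We put $\yo(A) = \Hom(A, -)$.
If $\cD$ is a category of set-based models,
its objects assemble into the \emph{tautological} model in $[\cD, \Set]$.

\subsection{Four standard facts}

\begin{enumerate}[label=(F\arabic*)]
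\item\label{F1}
\emph{Classifying toposes} \cite[D3.1]{elephant}.
Every theory has a universal model.
For a Horn theory,
let $\cP$ be the category of set-based models
given by finitely many generators and finitely many atomic relations.
Then the tautological model in $[\cP, \Set]$ is universal.

\item\label{F2}
\emph{Slices} \cite[IV.5]{sga4}.
For $Z \in \E$,
the category $\Geom(\F, \E/Z)$ is equivalent to
the category of pairs of a morphism $q : \F \to \E$
and a global section of $q^*Z$.
In particular,
if $M$ is universal for $\TT$ and $\phi$ is closed,
then $M|_{\sem{\phi}_M}$ is universal for $\TT + \phi$.
If $\E = [\cP, \Set]$, then $\E/Z \simeq [\cD, \Set]$,
where $\cD$ is the category of pairs $(A, z)$ with $z \in Z(A)$.
The universal pair consists of
restriction along $\cD \to \cP$ and the section $(A, z) \mapsto z$.

\item\label{F3}
\emph{Subtoposes} \cite[VII.4, VII.7]{mm}, \cite[A4.2]{elephant}.
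Composition with an embedding $e : \E \to \G$
is a fully faithful functor $\Geom(\F, \E) \to \Geom(\F, \G)$.
For $\G = [\cD, \Set]$,
a morphism $q$ factors through $e$ if and only if
$q^*$ inverts every inclusion $\Sigma \subseteq \yo(A)$
that $e^*$ inverts.
If $\cC \subseteq \cD$ is a full subcategory
and $\cC^\op$ carries a topology,
then restriction followed by sheafification
is the inverse image of an embedding $\Sh(\cC^\op) \to [\cD, \Set]$.

\item\label{F4}
\emph{Comparison Lemma} \cite[C2.2.3]{elephant}.
Suppose that a small full subcategory of a site is \emph{dense},
that is, its objects cover every object.
Give it the topology of those sieves which generate covering sieves.
Then restriction of sheaves is an equivalence.
We also use that the slice over a subterminal sheaf $U$
is the topos of sheaves on the objects $T$ with $U(T) \neq \varnothing$.
\end{enumerate}

\section{Presentations for glued toposes}
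\label{sec-gluing}

\subsection{Testing universality on an open cover}

The first lemma is \cite[Lemma 3.5.1]{hutzler}.
A colimit argument replaces the computation
with units and counits given there.

\begin{lemma}
\label{lem-local}
Let $f : \E \to \G$ be a geometric morphism
and let $U_i$ be subterminal objects of $\G$ with join $1$.
If every $f^* : \G/U_i \to \E/f^*U_i$ is an equivalence,
then so is $f$.
\end{lemma}

\begin{proof}
Every $Y \in \G$ is the coequalizer of
$\coprod_{i, j} Y \times U_i \times U_j
\rightrightarrows \coprod_i Y \times U_i$,
so it is a colimit of objects each lying over some $U_i$.
The same holds in $\E$ for the $f^*U_i$.
The map
\[ \Hom(Y, Y') \to \Hom(f^*Y, f^*Y') \]
is bijective when $Y$ lies over $U_i$,
because $Y'$ may then be replaced by $Y' \times U_i$.
Both sides turn colimits in $Y$ into limits,
so $f^*$ is fully faithful.
Its essential image is therefore closed under colimits.
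It contains all objects lying over some $f^*U_i$,
hence all objects.
\end{proof}

\begin{proposition}
\label{prop-criterion}
Let $M$ be a model of $\TT$ in $\E$,
and let $\phi_i$ be closed formulas
such that $\TT$ proves $\bigvee_i \phi_i$.
Put $\E_i = \E/\sem{\phi_i}_M$.
For each $i$,
let $\TT_i$ be a theory on part of the signature of $\TT$
whose axioms are provable in $\TT + \phi_i$,
and assume the following.
\begin{enumerate}[label=(\roman*)]
\item
The $\TT_i$-part of $M|_{\E_i}$ is a universal model of $\TT_i$.
\item
For models $N, N'$ of $\TT + \phi_i$ in any topos,
every homomorphism between their $\TT_i$-parts
extends uniquely to a homomorphism $N \to N'$.
\end{enumerate}
Then $M$ is universal.
\end{proposition}

\begin{proof}
The composite
\[ \Geom(\F, \E_i) \to (\TT + \phi_i)\dashmod(\F) \to \TT_i\dashmod(\F) \]
is an equivalence by (i),
and its second factor is fully faithful by (ii).
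So both factors are equivalences,
and $M|_{\E_i}$ is universal for $\TT + \phi_i$.

Now take a universal model $G$ of $\TT$ in a topos $\G$
and $f : \E \to \G$ with $f^*G \cong M$.
The objects $U_i = \sem{\phi_i}_G$ have join $1$.
By \ref{F2}, the restriction $\E_i \to \G/U_i$ of $f$
pulls one universal model of $\TT + \phi_i$ back to another,
so it is an equivalence.
By Lemma~\ref{lem-local}, $f$ is an equivalence.
\end{proof}

\subsection{Conditional extensions and systems of presentations}

We recall the notions of \cite[Sections 3.2--3.4]{hutzler}.
An \emph{extension} $\EE$ of a theory
adds sorts, symbols and axioms to it.
As in that work,
function symbols of extensions are replaced by their graphs.

\begin{definition}
\label{def-conditional}
For a closed formula $\phi$ of the base theory,
the \emph{conditional extension} $\EE/\phi$
has the sorts $Y$ and relation symbols $P$ of $\EE$, and the axioms
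\[ \top \vdash_{y : Y} \phi, \qquad
   P(\vec{x}) \vdash_{\vec{x}} \phi, \qquad
   \psi \land \phi \vdash_{\vec{x}} \chi, \]
where $\psi \vdash_{\vec{x}} \chi$ runs through the axioms of $\EE$.
\end{definition}

Thus the new sorts and relations lie over $\sem{\phi}$,
and the axioms of $\EE$ hold after restriction to $\sem{\phi}$.

Let $M_0$ be a model of a theory $\TT_0$ in $\E$,
and let $(\phi_i)_{i \in I}$ be closed formulas of $\TT_0$.
The letters $\sigma, \tau$ denote finite nonempty subsets of $I$.
Put $\phi_\sigma = \bigwedge_{i \in \sigma} \phi_i$
and $\E_\sigma = \E/\sem{\phi_\sigma}_{M_0}$.

\begin{definition}
A \emph{system of presentations} of the $\E_\sigma$ over $M_0$
consists of an extension $\EE_\sigma$ of
$\TT_0 + \sum_{\tau \subsetneq \sigma} \EE_\tau$
and an interpretation $E_\sigma$ in $\E_\sigma$
of its sorts and symbols, for every $\sigma$, such that
\[ M_\sigma = M_0|_{\E_\sigma}
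     + \sum_{\tau \subseteq \sigma} E_\tau|_{\E_\sigma}
   \quad\text{is a universal model of}\quad
   \TT_\sigma = \TT_0 + \sum_{\tau \subseteq \sigma} \EE_\tau . \]
We write $E_\sigma/\phi_\sigma$ for the same objects and subobjects,
regarded as lying over $\sem{\phi_\sigma}_{M_0}$ in $\E$.
\end{definition}

\subsection{The gluing theorem}

\begin{theorem}[{\cite[Theorem 3.5.4]{hutzler}}]
\label{thm-gluing}
Suppose that $\TT_0$ proves $\bigvee_{i \in I} \phi_i$,
and let $(\EE_\sigma, E_\sigma)_\sigma$
be a system of presentations of the $\E_\sigma$ over $M_0$.
Then
\[ M = M_0 + \sum_\sigma E_\sigma/\phi_\sigma
   \quad\text{is a universal model of}\quad
   \TT = \TT_0 + \sum_\sigma \EE_\sigma/\phi_\sigma \]
in the topos $\E$.
\end{theorem}

\begin{proof}
The $\TT_\sigma$-part of $M|_{\E_\sigma}$ is $M_\sigma$,
so $M$ is a model of $\TT$.
Also, $\TT + \phi_\sigma$ proves the axioms of $\TT_\sigma$.
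We apply Proposition~\ref{prop-criterion} with $\TT_i = \TT_{\{i\}}$.
Condition (i) holds by assumption.

For (ii), fix $i$.
If $i \in \sigma$, the forgetful functor
$\TT_\sigma\dashmod(\F) \to \TT_{\{i\}}\dashmod(\F)$
corresponds, by universality,
to composition with the embedding $\E_\sigma \to \E_{\{i\}}$.
It is therefore fully faithful.
Let $N, N'$ be models of $\TT + \phi_i$,
let $u$ be a homomorphism between their $\TT_{\{i\}}$-parts,
and put $V_\sigma = \sem{\phi_\sigma}_N$.
Since $u$ preserves $\phi_\sigma$,
both $N$ and $N'$ satisfy $\phi_\sigma$ over $V_\sigma$.
So for $\sigma \ni i$,
the restriction $u|_{V_\sigma}$ extends uniquely
to a homomorphism $u_\sigma$
between the $\TT_\sigma$-parts of $N|_{V_\sigma}$ and $N'|_{V_\sigma}$.
By uniqueness,
\begin{equation}
\label{eq-compatible}
u_\sigma \text{ extends } u_\tau|_{V_\sigma}
\qquad\text{whenever } i \in \tau \subseteq \sigma .
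\end{equation}

For arbitrary $\sigma$, put $\sigma^+ = \sigma \cup \{i\}$.
Then $V_{\sigma^+} = V_\sigma$, because $N$ satisfies $\phi_i$.
If $Y$ is a sort of $\EE_\sigma$,
then $\sem{Y}_N$ lies over $V_\sigma$,
so $u_{\sigma^+}$ provides a map
\[ \sem{Y}_N = \sem{Y}_N|_{V_\sigma}
   \to \sem{Y}_{N'}|_{V_\sigma} \subseteq \sem{Y}_{N'} . \]
Any extension of $u$ restricts to $u_{\sigma^+}$,
so it must consist of these maps.
Conversely, these maps together with $u$
agree over $V_\sigma$ with $u_{\sigma^+}$
on all sorts of $\TT_{\sigma^+}$, by \eqref{eq-compatible}.
A relation of $\EE_\sigma$ involves only these sorts,
and its interpretation in $N$ lies over $V_\sigma$.
It is therefore preserved,
and we have found the unique extension of $u$.
\end{proof}

\section{Presentations for crystalline toposes}
\label{sec-crystalline}

\subsection{Background on divided powers}

Rings are commutative with unit.
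A \emph{PD ring} is a ring $A$ with an ideal $\fa_A$
and maps $\gamma_n : \fa_A \to \fa_A$, $n \geq 1$,
subject to the usual equations \cite[Tag 07GL]{stacks}.
These imply $n!\,\gamma_n(x) = x^n$.
A \emph{PD $K$-algebra} is a PD ring
with a homomorphism from the PD ring $K$.
We use three standard constructions,
see \cite[\S 3]{bo} and \cite[Tags 07H2, 07H4]{stacks}.
\begin{itemize}
\item
$K\langle \vec{X} \rangle[\vec{Y}]$ is the free PD $K$-algebra
on elements $X_k$ of the PD ideal and arbitrary elements $Y_l$.
Its PD ideal is generated by $\fa_K$ and the $\gamma_n(X_k)$.
\item
For $r_1, \dots, r_m \in A$,
there is a universal PD $A$-algebra $A/\overline{(\vec{r})}$
in which the $r_k$ vanish.
It is a quotient of $A$, and its PD ideal is the image of $\fa_A$.
\item
For $b \in A$, the localization $A_b$ with the ideal $\fa_A A_b$
is the universal PD $A$-algebra in which $b$ is invertible.
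Thus $A_b = A[Y]/\overline{(bY - 1)}$.
\end{itemize}
A PD $K$-algebra is \emph{of finite PD presentation}
if it has the form $K\langle \vec{X} \rangle[\vec{Y}]/\overline{(\vec{r})}$
with all three lists finite.
This notion is stable under composition (concatenate the presentations)
and under base change (keep the presentation).
The ideal $\fa_K$ is \emph{finitely PD-generated}
if it is generated by the divided powers of finitely many of its elements.

\begin{lemma}
\label{lem-nil}
Let $\fa_K$ be finitely PD-generated
and let $A$ be of finite PD presentation over $K$.
Then there are $a_1, \dots, a_r \in \fa_A$ such that
the PD ideal of
\[ A^{(n)} = A/\overline{(a_1^n, \dots, a_r^n)} \]
is a nil ideal for every $n \geq 1$.
\end{lemma}

\begin{proof}
Take the images of the PD generators of $\fa_K$ and of the $X_k$.
Their divided powers generate $\fa_A$.
For $a \in \fa_A$, $b = \gamma_m(a)$ and $N = m!$ we have $Nb = a^m$, so
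\[ b^{N+1} = N!\, b\, \gamma_N(b) = (N-1)!\, a^m\, \gamma_N(b) . \]
Hence $\fa_A$ is contained in the radical of $(a_1, \dots, a_r)$,
and its image in $A^{(n)}$ is nil.
\end{proof}

\subsection{The theories}

Let $K$ be a PD ring and $R$ a $K/\fa_K$-algebra.
We abbreviate $\exists y.\, xy = 1$ by $\inv(x)$.

\begin{definition}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item
The theory $\PP_K$ of PD $K$-algebras has two sorts,
a ring $A$ and an $A$-module $\fa$,
with an injective linear map $\fa \to A$
and operations $\gamma_n$ on $\fa$.
It has constants of sort $A$ for the elements of $K$
and of sort $\fa$ for those of $\fa_K$.
Apart from injectivity its axioms are equations,
so it is a Horn theory.
\item
The theory $\TT^\circ_{K,R}$ has sorts $\fa$, $A$, $B$.
It describes a $K$-algebra $A$ with constants $c_\lambda$, $\lambda \in K$,
an $R$-algebra $B$ with constants $c_\mu$, $\mu \in R$,
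a surjective $K$-algebra homomorphism $f : A \to B$ with kernel $\fa$,
and divided powers on $\fa$ making $K \to A$ a PD homomorphism.
\item
The theory $\TT_{K,R}$ is $\TT^\circ_{K,R}$ with the axioms
\begin{align*}
\nil &\qquad
  f(x) = 0 \;\vdash_{x : A}\; \bigvee_{n \geq 1} x^n = 0, \\
\loc &\qquad
  \sum_{k=1}^s x_k y_k = 1 \;\vdash_{\vec{x}, \vec{y} : A}\;
  \bigvee_{k=1}^s \inv(x_k) \qquad (s \geq 0).
\end{align*}
\end{enumerate}
\end{definition}

In \cite{hutzler}, the theory $\TT_{K,R}$ is written
$K\text{-Alg-}R\text{-Quot} + \mathrm{PD}_{\gamma_K} + \nil + \loc$.
A surjection is the quotient by its kernel.
So in every topos,
and compatibly with homomorphisms and inverse images,
a model of $\TT^\circ_{K,R}$ amounts to
a PD $K$-algebra $A$ together with
a $K$-algebra homomorphism from $R$ to the global sections of $A/\fa_A$.

\subsection{The big crystalline topos and its charts}

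A \emph{PD scheme} is a scheme $T$
with divided powers on a quasi-coherent ideal $\cI_T$.
We put $T_0 = V(\cI_T)$ and call $T$ a \emph{thickening}
if $T_0 \to T$ is a homeomorphism.
Affine PD schemes are dual to PD rings,
and $\Spec A$ is a thickening if and only if $\fa_A$ is nil
\cite[\S 3]{bo}.

Let $S$ be a PD scheme
and let $X$ be a scheme locally of finite presentation over $S_0$.
We use the variant of the crystalline site from
\cite[Definition 5.7.1]{hutzler}.

\begin{definition}
An object of $\Crisfp(X/S)$ is a thickening $T$
with a PD morphism $T \to S$ and an $S$-morphism $T_0 \to X$,
such that $T \to S$ is \emph{locally of finite PD presentation}.
This means that $T$ is covered by affine opens $\Spec A$,
each mapping into an affine open $\Spec K' \subseteq S$
with $A$ of finite PD presentation over $K'$.
Morphisms are PD morphisms compatible with the maps to $S$ and $X$,
and the topology is generated by open covers.
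The topos of sheaves is $(X/S)_\Crisfp$.
\end{definition}

The objects $\Spec A$ just mentioned
form an essentially small dense subcategory,
so \ref{F4} takes care of size.
The \emph{structure sheaves} $\cJ \to \cO \to \cO'$ are
\[ \cJ(T) = \Gamma(T, \cI_T), \qquad
   \cO(T) = \Gamma(T, \cO_T), \qquad
   \cO'(T) = \Gamma(T_0, \cO_{T_0}) . \]

For an open $X' \subseteq X$,
let $U_{X'}$ be the subterminal sheaf
that is inhabited at $T$ when $T_0 \to X$ factors through $X'$.
Since $T$ and $T_0$ have the same open sets,
$X' \mapsto U_{X'}$ preserves finite intersections and arbitrary unions.

A \emph{chart} is a pair of affine opens
$\Spec K \subseteq S$ and $X' = \Spec R \subseteq X$
such that $X'$ maps into $\Spec K$.
Then $R$ is finitely presented over $K/\fa_K$.
If $U_{X'}(T)$ is inhabited,
then $T \to S$ factors through $\Spec K$,
again because $T$ and $T_0$ have the same points.
So over $U_{X'}$,
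the sheaf $\cO$ is a $K$-algebra and $\cO'$ is an $R$-algebra.
We attach two categories to the chart.
\begin{itemize}
\item
$\cD$ is the category of PD $K$-algebras $A$ of finite PD presentation
equipped with a $K$-algebra homomorphism $R \to A/\fa_A$.
\item
$\cC \subseteq \cD$ is the full subcategory on which $\fa_A$ is nil.
A sieve on $A$ in $\cC^\op$ is a \emph{Zariski cover}
if it contains the maps $A \to A_{b_k}$
for some $b_1, \dots, b_s$ generating the unit ideal.
\end{itemize}

\begin{lemma}
\label{lem-chart}
For every chart,
restriction along $\Spec$ is an equivalence
\[ (X/S)_\Crisfp / U_{X'} \simeq \Sh(\cC^\op) . \]
It takes the structure sheaves to
$A \mapsto (\fa_A \to A \to A/\fa_A)$.
\end{lemma}

\begin{proof}
The functor $\Spec$ identifies $\cC^\op$
with a full subcategory of the objects $T$
at which $U_{X'}$ is inhabited.
To see that it is dense, let $t$ be a point of such a $T$.
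Choose $\Spec A \ni t$ and $\Spec K'$ as in the definition of the site.
The image of $t$ in $S$ has a neighbourhood
which is a standard open in both $\Spec K'$ and $\Spec K$,
say $K'_{g'} = K_g$.
Then $A_{g'}$ is of finite PD presentation over $K'_{g'} = K_g$,
hence over $K$.
So $\Spec A_{g'}$ is a neighbourhood of $t$ that belongs to $\cC^\op$.
Every open cover of an affine scheme
is refined by a finite cover by standard opens,
so the induced topology consists of the Zariski covers.
Now apply \ref{F4}.
\end{proof}

\subsection{The affine case}

\begin{theorem}[{\cite[Theorem 5.7.4]{hutzler}}]
\label{thm-affine}
Let $K$ be a PD ring with $\fa_K$ finitely PD-generated,
and let $R$ be a finitely presented $K/\fa_K$-algebra.
Then the structure sheaves in $(\Spec R/\Spec K)_\Crisfp$
form a universal model of $\TT_{K,R}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-chart}, the topos is $\Sh(\cC^\op)$.
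We reach it through the diagram
\[ \Sh(\cC^\op) \overset{e}{\hookrightarrow}
   [\cD, \Set] \simeq [\cP, \Set]/Z \longrightarrow [\cP, \Set] , \]
where $\cP$ is the category of PD $K$-algebras of finite PD presentation.

\emph{The slice.}
The objects of $\cP$ are the models of $\PP_K$
given by finitely many generators and equations,
since an equation of sort $\fa$ is equivalent to its image in $A$.
So $[\cP, \Set]$ classifies $\PP_K$ by \ref{F1}.
Write $R = (K/\fa_K)[t_1, \dots, t_m]/(r_1, \dots, r_l)$.
For a PD $K$-algebra $A$ in any topos, put
\[ Z_A = \{\, \vec{t} \in (A/\fa_A)^m \mid
   r_1(\vec{t}\,) = \dots = r_l(\vec{t}\,) = 0 \,\} . \]
This object is built from a quotient and finite limits,
so its formation commutes with inverse images.
Its global sections are the ways to make $A$
into a model of $\TT^\circ_{K,R}$.
For the tautological $A$ it is the functor $Z(A) = \Hom_K(R, A/\fa_A)$,
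whose category of elements is $\cD$.
By \ref{F2},
the tautological model $D$ in $[\cD, \Set]$
is therefore universal for $\TT^\circ_{K,R}$.

\emph{The subtopos.}
Let $e$ be the embedding given by \ref{F3}.
By Lemma~\ref{lem-chart},
$e^*D$ consists of the structure sheaves.
It satisfies $\nil$ because every object of $\cC$ does,
and it satisfies $\loc$ by the definition of Zariski covers.
Composition with $e$ is fully faithful.
So it only remains to prove that
a morphism $q : \F \to [\cD, \Set]$ factors through $e$
whenever $q^*D$ satisfies $\nil$ and $\loc$.

Call a family of arrows $A \to A_\alpha$ in $\cD$ a \emph{$q$-cover}
if the maps $q^*\yo(A_\alpha) \to q^*\yo(A)$ are jointly epimorphic.
Composites of $q$-covers are $q$-covers.
Suppose that $q^*D$ satisfies a sequent
$\phi \vdash_{\vec{x}} \bigvee_\alpha \psi_\alpha$,
that a tuple $\vec{a}$ in $A$ satisfies $\phi$,
and that $A \to A_\alpha$ is the universal arrow
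making $\psi_\alpha(\vec{a})$ true.
The last condition says that $\yo(A_\alpha) \to \yo(A)$
is the pullback of
$\sem{\phi \land \psi_\alpha}_D \subseteq \sem{\phi}_D$
along $\vec{a} : \yo(A) \to \sem{\phi}_D$.
Epimorphic families are stable under pullback,
so the $A \to A_\alpha$ form a $q$-cover.
We use two instances,
in both of which $A_\alpha$ inherits the map from $R$.
\begin{enumerate}[label=(\alph*)]
\item
By $\nil$, elements $x_1, \dots, x_r$ of $\fa$ satisfy
$\bigvee_{n \geq 1} (x_1^n = \dots = x_r^n = 0)$.
So every $A \in \cD$ has a $q$-cover by the objects $A^{(n)}$
of Lemma~\ref{lem-nil}, which belong to $\cC$.
\item
By $\loc$, the arrows $A \to A_{b_k}$ form a $q$-cover
whenever $b_1, \dots, b_s$ generate the unit ideal.
\end{enumerate}
Now let $\Sigma \subseteq \yo(A)$ be inverted by $e^*$.
Then every arrow from $A$ to an object of $\cC$
lies in $\Sigma$ Zariski-locally.
So for each $n$ there are elements $b_{n,k}$
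generating the unit ideal of $A^{(n)}$
such that the composites
\[ A \to A^{(n)} \to (A^{(n)})_{b_{n,k}} \]
lie in $\Sigma$.
By (a) and (b), these composites form a $q$-cover.
Hence $q^*\Sigma = q^*\yo(A)$,
and $q$ factors through $e$ by \ref{F3}.
\end{proof}

\begin{remark}
The hypothesis on $\fa_K$ entered only through Lemma~\ref{lem-nil}.
It is enough that $\fa_K$ lies in the radical of an ideal
generated by finitely many elements of $\ker(K \to R)$.
For $A \in \cD$ these elements map into $\fa_A$,
and they can replace the PD generators of $\fa_K$ in that lemma.
This includes the variant in \cite[Remark 5.7.6]{hutzler},
where an integer $N \geq 1$ vanishes in $R$,
since $x^N = N!\,\gamma_N(x) \in NK$ for all $x \in \fa_K$.
\end{remark}

\subsection{The general case}

Suppose now that $\cI_S$ is \emph{locally finitely PD-generated},
that is, finitely PD-generated on every affine open.
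Fix charts $S_i = \Spec K_i$, $X_i = \Spec R_i$, $i \in I$,
with $X = \bigcup_i X_i$.
For all $i \neq i'$, fix elements
$g^j_{i,i'} \in K_i$ and $h^j_{i,i'} \in R_i$,
indexed by $j \in J_{\{i,i'\}}$,
such that $g^j_{i,i'}$ divides $h^j_{i,i'}$ in $R_i$ and
\[ D(g^j_{i,i'}) = D(g^j_{i',i}) \subseteq S, \qquad
   D(h^j_{i,i'}) = D(h^j_{i',i}) \subseteq X, \qquad
   X_i \cap X_{i'} = \bigcup_j D(h^j_{i,i'}) . \]
These are the data of \cite[Lemma 5.8.2]{hutzler},
where $g$ should be read as $h$ in the last display.
They exist because the opens that are standard in two affine opens
form a basis of their intersection:
around each point of $X_i \cap X_{i'}$,
choose such a $D(h)$ mapping into such a $D(g)$,
and replace $h$ by $gh$ in both charts.

When $i$, $i'$ and $j$ are understood,
we write $g = g^j_{i,i'}$ and $h = h^j_{i,i'}$.
For each $\lambda \in K_{i'}$ and each $\mu \in R_{i'}$, choose expressions
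\begin{equation}
\label{eq-fractions}
\lambda = \lambda'/g^n \text{ on } D(g), \qquad
\mu = \mu'/h^m \text{ on } D(h),
\end{equation}
with $\lambda' \in K_i$ and $\mu' \in R_i$.
Here $\lambda', n, \mu', m$ depend on $j$ as well.

Let $\TT_0$ be the theory of a surjective ring homomorphism $f : A \to B$
with divided powers on its kernel, satisfying $\nil$ and $\loc$.
Let $\EE_i$ be the extension with $\TT_0 + \EE_i = \TT_{K_i, R_i}$.
Its constants are replaced by their graphs
$\tc_\lambda \subseteq A$ and $\tc_\mu \subseteq B$,
and different charts use different symbols.
For a proposition symbol $p_i$,
the extension $\EE_i/p_i$ turns these into partial constants,
defined exactly where $p_i$ holds.
We write $\inv(\tc_h)$ for $\exists x.\,(x \in \tc_h \land \inv(x))$.

\begin{definition}
The theory $\TT_{X/S}$ consists of $\TT_0$,
proposition symbols $p_i$ with the axiom $\bigvee_{i \in I} p_i$,
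the extensions $\EE_i/p_i$,
and the following axioms for all $i \neq i'$,
$j \in J_{\{i,i'\}}$, $\lambda \in K_{i'}$ and $\mu \in R_{i'}$:
\begin{align}
\inv(\tc_h) &\;\vdash\; p_{i'}, \tag{G1} \\
p_i \land p_{i'} &\;\vdash\;
  \textstyle\bigvee_j \inv(\tc_{h^j_{i,i'}}), \tag{G2} \\
x \in \tc_g \land \inv(x) \land y \in \tc_\lambda \land z \in \tc_{\lambda'}
  &\;\vdash_{x, y, z : A}\; x^n y = z, \tag{G3} \\
x \in \tc_h \land \inv(x) \land y \in \tc_\mu \land z \in \tc_{\mu'}
  &\;\vdash_{x, y, z : B}\; x^m y = z. \tag{G4}
\end{align}
\end{definition}

This is Hutzler's theory.
He writes the last two families with $i$ and $i'$ exchanged,
which gives the same set of axioms.

\begin{theorem}[{\cite[Theorem 5.8.3]{hutzler}}]
\label{thm-global}
Let $S$ be a PD scheme with $\cI_S$ locally finitely PD-generated,
and let $X$ be locally of finite presentation over $S_0$.
For any choice of the data above,
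$(X/S)_\Crisfp$ classifies $\TT_{X/S}$.
The universal model $M$ consists of the structure sheaves,
the subterminal objects $\sem{p_i} = U_{X_i}$,
and the $K_i$- and $R_i$-algebra structures over $U_{X_i}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-chart},
the open subtopos given by $U_{X_i}$
is equivalent to $(X_i/S_i)_\Crisfp$,
compatibly with the structure sheaves and their algebra structures.
So by Theorem~\ref{thm-affine},
the $\TT_{K_i,R_i}$-part of $M|_{U_{X_i}}$ is universal.
Since the $U_{X_i}$ have join $1$,
it also follows that $M$ satisfies
$\TT_0$, $\bigvee_i p_i$ and the $\EE_i/p_i$.
Axioms (G1) and (G2) hold
because $\sem{\inv(\tc_h)}_M = U_{D(h)}$
and the $D(h)$ cover $X_i \cap X_{i'}$.
Axioms (G3) and (G4) are the identities \eqref{eq-fractions},
pulled back along $T \to D(g)$ and $T_0 \to D(h)$.
Thus $M$ is a model,
and condition (i) of Proposition~\ref{prop-criterion}
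holds for $\phi_i = p_i$ and $\TT_i = \TT_{K_i,R_i}$.

To check (ii), we argue in $\TT_{X/S} + p_i$,
where the constants of the $i$-th chart are defined everywhere.
We claim that for $i' \neq i$, $\lambda \in K_{i'}$ and $\mu \in R_{i'}$,
\begin{align*}
p_{i'} &\;\dashv\vdash\; \textstyle\bigvee_j \inv(c_h), \\
y \in \tc_\lambda &\;\dashv\vdash_{y : A}\;
  \textstyle\bigvee_j \bigl( \inv(c_h) \land c_g^n\, y = c_{\lambda'} \bigr), \\
y \in \tc_\mu &\;\dashv\vdash_{y : B}\;
  \textstyle\bigvee_j \bigl( \inv(c_h) \land c_h^m\, y = c_{\mu'} \bigr).
\end{align*}
The first line is (G1) and (G2).
In the other two, the left side implies $p_{i'}$,
so either side implies $\inv(c_h)$ for some $j$.
Assume $\inv(c_h)$ for a fixed $j$.
Then $f(c_g)$ is invertible, as it divides $c_h$.
Since $f$ is surjective with nil kernel, $c_g$ is invertible too.
So each of the equations
$c_g^n\, y = c_{\lambda'}$ and $c_h^m\, y = c_{\mu'}$
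has exactly one solution.
By (G1), the partial constants $\tc_\lambda$ and $\tc_\mu$ are defined,
and by (G3) and (G4) they are these solutions.
This proves the claim.

The theory $\TT_{X/S}$ has the same sorts as $\TT_i$,
and we have just defined each of its other symbols
by a geometric formula of $\TT_i$.
Homomorphisms preserve geometric formulas,
so a homomorphism between the $\TT_i$-parts
of two models of $\TT_{X/S} + p_i$
is already a homomorphism of these models.
This is (ii), and $M$ is universal by Proposition~\ref{prop-criterion}.
\end{proof}

\end{document}
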